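\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title{Fully maximal and fully minimal Artin--Schreier curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

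\begin{document}

\begin{abstract}
Karemaker and Pries call a supersingular curve over a finite field fully maximal, fully minimal, or mixed when all, none, or only some of its twists become maximal over a finite extension. They found the type for a one-dimensional family of genus $3$ curves in characteristic $2$, and asked for the types of the Artin--Schreier curves of van der Geer and van der Vlugt. We determine the type of every supersingular genus $3$ curve over every finite field of characteristic $2$, together with the asymptotic frequency of each type. We also answer their question for the curves $y^d-y=xR(x)$, with $R$ an $\FF_d$-linear polynomial, in every genus and every characteristic.

AMS 2020 mathematics subject classification: 11G20, 14G15, 14H37, 14H45.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a supersingular curve over $\FF_q$, where $q=p^r$. The normalized Weil numbers of $X$ are roots of unity, so $X$ attains the lower Hasse--Weil bound over some extension of $\FF_q$. It need not ever attain the upper bound. The curve has \emph{parity} $1$ if it does, and parity $-1$ if it does not. The parity can change under twisting. For this reason, Karemaker and Pries \cite{KP} introduced the \emph{type} of $X/\FF_q$: it is \emph{fully maximal} if every $\FF_q$-twist has parity $1$, \emph{fully minimal} if every twist has parity $-1$, and \emph{mixed} otherwise.

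In the introduction of \cite{KP}, they pose the problem of finding the types of the supersingular Artin--Schreier curves studied by van der Geer and van der Vlugt \cite{GV,GV2} and by Bouw et al.\ \cite{Bouw}. Their main result toward this problem is \cite[Theorem 8.1]{KP}. It gives the type for a one-dimensional family inside the two-dimensional locus of supersingular genus $3$ curves in characteristic $2$.

Much has since been learned about the zeta functions of the curves $y^d-y=xR(x)$. Explicit formulas for the Weil numbers, under rationality hypotheses, appear in \cite{TT,ITT1,ITT4} for odd $p$ and in \cite{ITT2,ITT3} for $p=2$; see also \cite{BP}. The closest of these papers to ours are \cite{ITT1} and \cite{ITT3}. The first gives criteria for maximality when a maximal abelian subgroup of the Heisenberg group of the curve is rational. The second describes the $\FF_q$-maximal members of a family of twists, and studies which periods and parities occur. The type is a different invariant, because it involves all twists over a given, possibly small, field and all extensions of that field. We do not know of an earlier determination of it for the classes of curves below.

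In Section \ref{Sgenus3}, we extend \cite[Theorem 8.1]{KP} to every supersingular genus $3$ curve over $\FF_{2^r}$ (Theorem \ref{Tgenus3}), using the equations of Nart and Ritzenthaler \cite{NR1,NR2}. In contrast to the family in \cite{KP}, all three types occur for all large $r$. The proportions of fully maximal, mixed, and fully minimal curves tend to
\[
\tfrac{7}{16},\ \tfrac{3}{16},\ \tfrac{3}{8}\quad (r \text{ odd}),\qquad\qquad
\tfrac{27}{128},\ \tfrac{33}{256},\ \tfrac{169}{256}\quad (r \text{ even});
\]
see Theorem \ref{Tdensity}.

In Section \ref{SAS}, we solve the problem of Karemaker and Pries for all curves $y^d-y=xR(x)$, where $\FF_d\subset \FF_q$ and $R\in\FF_q[x]$ is $\FF_d$-linear. For $d=2$ (Theorem \ref{Ttwo}) and for odd $d$ (Theorem \ref{Todd}), the answer is in terms of linear algebra on the roots of one additive polynomial, and no Weil numbers need to be computed. For even $d\geq 4$, the curve is never fully maximal, and it is mixed exactly when one explicit hyperelliptic quotient is maximal over one of two explicit fields (Theorem \ref{Teven}). As a consequence, every supersingular genus $2$ curve over a finite field of characteristic $2$ is mixed (Corollary \ref{Cgenus2}).

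Section \ref{Sback} restates the type as a property of a coset in a finite linear group. The hardest case is $d=2$, where the twists come from a large non-abelian $2$-group. Section \ref{Sextra} treats it by deciding when $-1$ is a power of an element in the normalizer of an extraspecial $2$-group (Theorem \ref{Tlifts}).

\section{Background: parities, twists, and types}\label{Sback}

Let $K=\FF_q$ with $q=p^r$, let $K_m=\FF_{q^m}$, and let $k=\overline{\FF}_p$. Let $X/K$ be a smooth projective geometrically connected supersingular curve of positive genus. Let $G=\Aut_k(X)$; in genus $1$, automorphisms are required to fix an origin.

Fix a prime $\ell\neq p$ and an embedding $\ZZ_\ell\subset\CC$, and let $H=T_\ell(\Jac(X))\otimes\CC$. Let $\varphi\in\GL(H)$ be the Frobenius endomorphism divided by $\sqrt q$. It has finite order, and its eigenvalues are the normalized Weil numbers of $X$. The group $G$ acts faithfully on $H$. Both $G$ and $\varphi$ preserve the Weil pairing, and conjugation by $\varphi$ is the Galois action on $G$.

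By \cite[Propositions 3.5 and 3.9]{KP}, the normalized Frobenius operators of the $K$-twists of $X$ are, up to conjugacy, the elements of the coset $G\varphi$. The Frobenius map of the twist belonging to $g\varphi$ acts on $X(k)$ as the Frobenius map of $X$ followed by $g$.

\begin{definition}
For a linear operator $\gamma$ of finite order, let $\delta(\gamma)=1$ if $-1$ is a power of $\gamma$, and let $\delta(\gamma)=-1$ otherwise. A set of such operators is \emph{fully maximal} if $\delta$ is identically $1$ on it, \emph{fully minimal} if $\delta$ is identically $-1$ on it, and \emph{mixed} otherwise.
\end{definition}

Thus the parity $\delta(X)$ equals $\delta(\varphi)$, and the type of $X/K$ is the type of $G\varphi$.

The \emph{valuation} of a root of unity is the $2$-adic valuation of its order. Then $\delta(\gamma)=1$ exactly when all eigenvalues of $\gamma$ have the same positive valuation, cf.\ \cite[Section 4.2]{KP}. The \emph{$2$-part} of $\gamma$ is its component in the Sylow $2$-subgroup of $\langle\gamma\rangle$.

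\begin{lemma}\label{Lodd}
If $\gamma$ normalizes a group $O\subset\GL(H)$ of odd order, then $\delta(g\gamma)=\delta(\gamma)$ for all $g\in O$.
\end{lemma}

\begin{proof}
If $\gamma^j=-1$, then $(g\gamma)^j\in -O$, so $(g\gamma)^{j|O|}=-1$. The converse follows by symmetry.
\end{proof}

\section{Twists by an extraspecial $2$-group}\label{Sextra}

Let $W$ be a finite $\FF_2$-vector space with a quadratic form $Q$ whose polar form $B$ is nondegenerate. Recall that $(-1)^{\Arf(W)}$ is the sign of $\sum_w(-1)^{Q(w)}$.

We use the following standard facts; see \cite{Griess} and \cite[Section 2]{NRS}. There is a group $E$ with center $\{\pm1\}$ and $E/\{\pm1\}=W$, in which
\[
\tilde w^2=(-1)^{Q(w)},\qquad \tilde w\tilde z=(-1)^{B(w,z)}\tilde z\tilde w .
\]
Here $\tilde w$ denotes either preimage of $w$. The group $E$ has a unique faithful irreducible complex representation $H$. The elements $\tilde w$, one for each $w$, form a basis of $\End(H)$, and $\tr(\tilde w)=0$ for $w\neq0$. Up to scaling, $H$ has one nonzero $E$-invariant bilinear form. It is symmetric if $\Arf(W)=0$ and alternating if $\Arf(W)=1$.

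A \emph{lift} of $s\in \mathrm{O}(W,Q)$ is an isometry of $H$ which normalizes $E$ and induces $s$ on $W$. The lifts of $s$ form one coset of $E$. If $W=W_1\perp W_2$ is an $s$-stable decomposition, then $H=H_1\otimes H_2$, and the lifts of $s$ are the tensor products of lifts of $s|_{W_1}$ and $s|_{W_2}$.

Let $m$ be the order of $s$. Write $W^s=\ker(1+s)$ and $N_j=1+s+\cdots+s^{j-1}$. When $m$ is even, let $v=s^{m/2}$. The function $B(w,vw)$ is then linear in $w$, so there is a unique $c\in W$ with
\begin{equation}\label{Ec}
B(c,w)=B(w,vw)\quad\text{for all } w\in W.
\end{equation}

\begin{theorem}\label{Tlifts}
The set of lifts of $s$ has the following type.
\begin{enumerate}
\item If $m$ is odd, it is mixed.
\item If $m\equiv2\bmod4$, it is fully minimal if and only if $Q$ vanishes on $W^s$. It is fully maximal if and only if $|W^s|=2$ and $Q(w)=1$ for all nonzero $w\in W^{s^2}$.
\item If $m\equiv0\bmod4$, it is mixed when
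\begin{equation}\label{Estar}
\text{there exists $x\in W$ with $N_mx=c$ and $Q(N_{m/2}x)=1$,}
\end{equation}
and it is fully minimal otherwise.
\end{enumerate}
\end{theorem}

If $\gamma$ is a lift of $s$, then $\langle\gamma\rangle\cap E=\langle\gamma^m\rangle$. Hence
\begin{equation}\label{Ecrit}
\delta(\gamma)=1\iff \gamma^m=-1\ \text{ or }\ \gamma^m\text{ has order }4.
\end{equation}
So the task is to compute $\gamma^m$.

\subsection{Balanced lifts}

Call a lift of $s$ \emph{balanced} if it commutes with $\tilde w$ for all $w\in W^s$. The trace formula in the next lemma is the analogue of Howe's formula for the Weil representation \cite{Howe}.

\begin{lemma}\label{Lbal}
\begin{enumerate}
\item There is a balanced lift of $s$. Every balanced lift $\varphi$ satisfies $\tr(\varphi)^2=|W^s|$.
\item Let $\varphi$ be balanced and suppose that $s^jz=z$. If $j$ is odd, then $\varphi^j$ commutes with $\tilde z$. If $j$ is even, then $\varphi^j\tilde z\varphi^{-j}=(-1)^{B(z,s^{j/2}z)}\tilde z$.
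\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $w\in W^s$, conjugation by a lift $\varphi$ multiplies $\tilde w$ by $(-1)^{\eta(w)}$, where $\eta$ is a linear form. Replacing $\varphi$ by $\tilde x\varphi$ adds $B(x,\cdot)$ to $\eta$, so we can arrange that $\eta=0$. Since $\varphi$ is an isometry, $\tr(\varphi)^2=\tr(\varphi)\tr(\varphi^{-1})$. This is the trace of conjugation by $\varphi$ on $\End(H)$. Computing in the basis $\tilde w$ gives $|W^s|$.

(2) Let $z_i=\varphi^i\tilde z\varphi^{-i}$ and $g=z_0z_1\cdots z_{j-1}$. The image $N_jz$ of $g$ lies in $W^s$, so $g=\varphi g\varphi^{-1}=z_0^{-1}gz_j$. Hence $z_j=(-1)^{B(z,N_jz)}z_0$. In $B(z,N_jz)$, the terms $B(z,s^iz)$ and $B(z,s^{j-i}z)$ are equal. Only the term $i=j/2$ can survive.
\end{proof}

The proof of the next lemma uses a twisted Frobenius--Schur indicator, in the spirit of \cite{KM}.

\begin{lemma}\label{Larf}
Let $v\in\mathrm{O}(W,Q)$ satisfy $\ker(1+v)=(1+v)W$, and let $\psi$ be a lift of $v$ with $\psi^2=\pm1$. Then $\psi^2=(-1)^{\Arf(W)}$. Moreover, if $c$ is defined by \eqref{Ec} and $(1+v)z=c$, then $\Arf(W)=Q(z)$.
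\end{lemma}

\begin{proof}
Let $\tau$ exchange the factors of $H\otimes H$. For $g\in E$,
\[
\tr\big((g\psi)^2\big)=\tr\big(\tau\circ(g\otimes g)\circ(\psi\otimes\psi)\big).
\]
The average of $g\otimes g$ is the projection onto the line $(H\otimes H)^E$. On this line, $\psi\otimes\psi$ acts trivially and $\tau$ acts by $(-1)^{\Arf(W)}$. So the average of $\tr((g\psi)^2)$ is $(-1)^{\Arf(W)}$.

On the other hand, $(\tilde x\psi)^2\in E$ has image $(1+v)x$. Its trace therefore vanishes unless $x=(1+v)w$ for some $w$. In that case $\tilde x\psi=\pm\tilde w\psi\tilde w^{-1}$, so $(\tilde x\psi)^2=\psi^2$. Thus the average has the same sign as $\psi^2$.

For the last claim, let $S=(1+v)W$, so that $S=S^\perp$. Since
\[
Q((1+v)w)=B(w,vw)=B(c,w)=B(z,(1+v)w),
\]
we have $Q=B(z,\cdot)$ on $S$. Hence $(-1)^Q$ sums to zero on every coset of $S$ other than $z+S$, and $Q$ is constant on $z+S$.
\end{proof}

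\subsection{The $m$-th power of a lift}

In this subsection, $m$ is even. The operator $N_m$ is self-adjoint, and $B(c,w)=B(w,N_mw)$. So $c$ is orthogonal to $\ker N_m$, which gives $c\in N_mW\subset W^s$. In particular, the set
\[
\Omega=\{x\in W\mid N_mx=c\}
\]
is nonempty. From $N_m=(1+v)N_{m/2}$ and $sc=c$, we get
\begin{equation}\label{EQN}
Q(N_mx)=B(c,N_{m/2}x)=\tfrac m2\,B(c,x).
\end{equation}

Let $M$ be the largest power of $2$ dividing $m$, and let $V=\ker(1+s)^M$. Then $W=V\perp V^\perp$. On $V^\perp$, the map $1+s$ is invertible and $N_m=0$. Since $s^M=1$ on $V$ and $m/M$ is odd,
\begin{equation}\label{EonV}
1+v=(1+s)^{M/2},\quad N_m=(1+s)^{M-1},\quad N_{m/2}\in\{N_{M/2},\,vN_{M/2}\}\qquad\text{on }V.
\end{equation}

\begin{lemma}\label{Lsplit}
There is an $s$-stable decomposition $W=W_1\perp W_2$ such that $W_1\subset V$ is free over $\FF_2[s]/(1+s)^M$, $W_1^s=N_mW$, and $N_mW_2=0$.
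\end{lemma}

\begin{proof}
Choose $x_i\in V$ such that the $N_mx_i$ form a basis of $N_mW$. Let $W_1$ be the $\FF_2[s]$-module they generate. By \eqref{EonV}, $W_1$ is free and $W_1^s=N_mW$. Also $W=W_1+\ker N_m$.

If the radical of $B$ on $W_1$ were nonzero, it would contain a nonzero $s$-fixed vector $N_mx$. This vector would be orthogonal to both $W_1$ and $\ker N_m$, which is impossible. So we may take $W_2=W_1^\perp$. Then $N_mW_2\subset W_1\cap W_2=0$.
\end{proof}

\begin{proposition}\label{Ppower}
Let $\varphi$ be a balanced lift of $s$. Then $(\tilde x\varphi)^m\in E$ has image $N_mx+c$ in $W$. There is a sign $\epsilon$ such that
\[
(\tilde x\varphi)^m=\epsilon\,(-1)^{Q(N_{m/2}x)}\quad\text{for all }x\in\Omega.
\]
If $Q\circ N_{m/2}$ is constant on $\Omega$, then $\epsilon=1$.
\end{proposition}

\begin{proof}
For each $j$, we have $(\tilde x\varphi)^j=g\varphi^j$, where $g\in E$ has image $N_jx$. By Lemma \ref{Lbal}(2), $\varphi^m$ has image $c$. This proves the first claim.

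Let $x\in\Omega$. Using Lemma \ref{Lsplit}, write $x=x_1+x_2$ and $\varphi=\varphi_1\otimes\varphi_2$. Both $\varphi_i$ are balanced. Let $\gamma_i=\tilde x_i\varphi_i$. Since $\gamma_1^m\otimes\gamma_2^m=\pm1$, each $\gamma_i^m$ is $\pm1$.

By \eqref{EonV}, the kernel and image of $1+v$ on the free module $W_1$ agree. Lemma \ref{Larf}, with $\psi=\gamma_1^{m/2}$ and $z=N_{m/2}x_1$, gives
\begin{equation}\label{EW1}
\gamma_1^m=(-1)^{\Arf(W_1)}=(-1)^{Q(N_{m/2}x_1)}.
\end{equation}

Next, $\gamma_2^{m/2}=\pm\tilde z\varphi_2^{m/2}$, where now $z=N_{m/2}x_2$. Note that $(1+v)z=N_mx_2=0$. We claim that $\varphi_2^{m/2}$ commutes with $\tilde z$. If $m/2$ is odd, this is Lemma \ref{Lbal}(2). Otherwise, let $u=s^{m/4}$ and $y=N_{m/4}x_2$. Then $z=(1+u)y$ and $(1+u)^3y=0$, so
\[
B(z,uz)=B\big((1+u)y,(1+u)^2y\big)=B\big(y,u^{-1}(1+u)^3y\big)=0.
\]
The claim again follows from Lemma \ref{Lbal}(2). Hence $\gamma_2^m=(-1)^{Q(z)}\varphi_2^m$. Together with \eqref{EW1}, this proves the formula, with $\epsilon=\varphi_2^m$.

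Finally, suppose that $Q\circ N_{m/2}$ is constant on $\Omega$. Since $\Omega+W_2=\Omega$, this function vanishes on $W_2$. Assume that $\epsilon=-1$. The automorphism $\zeta_{2m}\mapsto\zeta_{2m}^{1+m}$ of $\QQ(\zeta_{2m})$ then negates every eigenvalue of $\varphi_2$. So it negates $\tr(\varphi_2)=\pm|W_2^s|^{1/2}$. This forces $\dim W_2^s$ to be odd. It also forces $m\equiv4\bmod8$, because $\sqrt2$ lies in $\QQ(\zeta_{2m})$ and is negated.

Thus $M=4$. By \eqref{EonV}, for all $w\in V\cap W_2$,
\[
B(w,(1+s)w)=Q((1+s)w)=Q(N_{m/2}w)=0.
\]
So the form $B(w,(1+s)w')$ is alternating on the nondegenerate space $V\cap W_2$, and $1+s$ has even rank there. Its kernel $W_2^s$ then has even dimension, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Tlifts}}

\begin{proof}
Let $\varphi$ be a balanced lift. If $m$ is odd, then $\varphi^m=\pm1$ by Lemma \ref{Lbal}(2). So $\delta(\varphi)\neq\delta(-\varphi)$ by \eqref{Ecrit}, which proves (1).

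Let $m$ be even. Proposition \ref{Ppower} has two consequences.
\begin{enumerate}
\item[(i)] As $\gamma$ runs over the lifts, the image of $\gamma^m$ runs over $N_mW$.
\item[(ii)] The central values of $\gamma^m$ are the signs $(-1)^{Q(N_{m/2}x)}$ with $x\in\Omega$.
\end{enumerate}
For (ii), note that either $\epsilon=1$ or both signs occur.

Suppose that $4\mid m$. By \eqref{EQN}, $\gamma^m$ never has order $4$. So some lift has $\delta=1$ exactly when \eqref{Estar} holds. If every lift had $\delta=1$, then $N_m=0$ by (i). Then $0\in\Omega$, and some lift has $\gamma^m=1$ by (ii), a contradiction. This proves (3).

Suppose that $m\equiv2\bmod4$. Then $V=W^{s^2}=W_1\perp V_2$, where $V_2=V\cap W_2$. Both $s$ and $N_{m/2}$ are the identity on $V_2$. Assume first that $V_2\neq0$. Since $V_2$ is nondegenerate, $Q$ is nonzero on it, and the set of lifts is mixed by (ii). This agrees with (2), because $V_2\subset W^s$ and $|V_2|\geq4$.

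Now assume that $V_2=0$. Then $W^s=N_mW$ and $\ker N_m=(1+s)W$. So the lifts $\tilde x\varphi$ with $x\in\Omega$ are conjugate up to sign, and $\gamma^m$ has only one central value. By \eqref{EQN}, $Q$ is linear on $W^s$, and it vanishes there exactly when $c=0$.

If $c=0$, the central value is $1$ and no $\gamma^m$ has order $4$. So the set of lifts is fully minimal. If $c\neq0$, some $\gamma^m$ has order $4$, so the set is not fully minimal. It is then fully maximal exactly when $Q=1$ on $W^s\setminus\{0\}$ and the central value is $-1$. The first condition means that $W^s=\{0,c\}$. In that case $V=\{0,c,x,sx\}$ with $x\in\Omega$, and the second condition means that $Q(x)=Q(sx)=1$. This proves (2).
\end{proof}

\section{Analysis in arbitrary genus: van der Geer--van der Vlugt curves}\label{SAS}

Let $d$ be a power of $p$ and let $q=d^n$. Let $R(x)=\sum_{i=0}^ha_ix^{d^i}\in K[x]$, with $a_h\neq0$ and $h\geq1$. (For $h=0$, see Remark \ref{Rh0}.) Consider the supersingular curve of genus $d^h(d-1)/2$ with affine equation
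\[
X_R:\ y^d-y=xR(x).
\]
Define
\[
L(w)=\sum_{i=0}^h\Big(a_iw^{d^i}+(a_iw)^{d^{-i}}\Big),\qquad W=\{w\in k\mid L(w)=0\}.
\]
Then $W$ is an $\FF_d$-vector space of dimension $2h$. Let $F$ be the map $w\mapsto w^q$ on $W$, and let $m$ be its order.

Let $I=\{i\mid a_i\neq0\}$, where the index $0$ is omitted if $d=2$. Let $C$ be the cyclic group of those $\alpha\in k^*$ for which the powers $\alpha^{d^i+1}$, for $i\in I$, have a common value $\beta(\alpha)\in\FF_d^*$. It acts on $W$ by multiplication.

\begin{theorem}\label{Ttwo}
Let $d=2$, and equip $W$ with the quadratic form
\[
Q(w)=\sum_{i=1}^h\sum_{j=1}^i\big(a_iw^{2^i+1}\big)^{2^{-j}}\in\FF_2.
\]
\begin{enumerate}
\item If $m$ is odd, then $X_R/K$ is mixed.
\item If $m\equiv2\bmod4$, then $X_R/K$ is fully maximal if and only if $|W\cap K|=2$ and $Q(w)=1$ for all nonzero $w\in W\cap K_2$. It is fully minimal if and only if $Q(w)=0$ for all $w\in W$ with $w^{q-1}\in C$.
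\item If $m\equiv0\bmod4$, then $X_R/K$ is mixed when one of the isometries $s=\alpha F$, for $\alpha\in C$, satisfies \eqref{Estar} with respect to its own order. Otherwise it is fully minimal.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Teven}
Let $d\geq4$ be even. Then $X_R/K$ is mixed if the curve $z^2+z=xR(x)$ is maximal over $K_m$ or over $K_{2m}$. Otherwise it is fully minimal.
\end{theorem}

\begin{theorem}\label{Todd}
Let $d$ be odd. Let $\sigma$ be the $2$-part of $F$, let $C_2$ be the Sylow $2$-subgroup of $C$, and let $\chi$ be the quadratic character of $K$.
\begin{enumerate}
\item If $q\equiv3\bmod4$ and some $i\in I$ is even, then $X_R/K$ is fully maximal when $\sigma^2=1$.
\item If $q\equiv3\bmod4$ and every $i\in I$ is odd, then $X_R/K$ is mixed when $\sigma^2=\pm1$.
\item If $q\equiv1\bmod4$, then $X_R/K$ is mixed when some $\alpha\in C_2$ satisfies one of the following:
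\begin{enumerate}
\item $\beta(\alpha)$ has order $2^b>1$ and $\sigma^{2^b}=\alpha^{2^b}$;
\item $n$ is even, $\sigma=\alpha$, and $\chi(a_h)\,\alpha^{(d^h+1)/2}=(-1)^{(\sqrt q+1)/2}$.
\end{enumerate}
\end{enumerate}
In all other cases, $X_R/K$ is fully minimal.
\end{theorem}

\subsection{The automorphism group of $X_R$}

The material in this subsection goes back to \cite{St,GV,Bouw,TT}. For $w\in W$, the polynomial
\[
b_w(x)=\sum_{i=1}^h\sum_{j=0}^{i-1}\big((a_iw)^{d^{-i}}x\big)^{d^j}
\]
satisfies $b_w^d-b_w=wR(x)+xR(w)$. The maps
\[
(x,y)\mapsto(x+w,\ y+b_w(x)+\eta),\qquad w\in W,\quad \eta^d-\eta=wR(w),
\]
form a $p$-group $P\subset G$. Its center $Z\simeq\FF_d$ is given by $w=0$. The commutator is a nondegenerate alternating $\FF_d$-bilinear form on $P/Z=W$.

When $d=p$, the group $P$ is extraspecial, and $H$ is the sum of its $p-1$ irreducible representations of dimension $p^h$. When $d=2$, the square of the map above is $y\mapsto y+b_w(w)$, and $b_w(w)=Q(w)$. So in that case $P$ and $H$, with the Weil pairing, are as in Section \ref{Sextra}. In particular, $\Arf(W)=1$.

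Let $G_\infty\subset G$ be the stabilizer of the point at infinity.

\begin{lemma}\label{Laut}
The group $P$ is normal in $G_\infty$ with quotient $C$. An element $\alpha\in C$ acts on $W$ by $\alpha$ and on $Z$ by $\beta(\alpha)$. If $d>2$, then $G_\infty=P\rtimes C$, where $\alpha$ acts by $(x,y)\mapsto(\alpha x,\beta(\alpha)y)$.
\end{lemma}

\begin{proof}
The functions $x$ and $y$ have pole orders $d$ and $d^h+1$. So each element of $G_\infty$ induces a map $x\mapsto\alpha x+w$. Such a map lifts to $X_R$ exactly when it permutes the classes of $\lambda xR(x)$, for $\lambda\in\FF_d$, modulo $\{f^p-f\mid f\in k[x]\}$. It sends the class of $\lambda xR(x)$ to that of
\[
\sum_i\lambda a_i\alpha^{d^i+1}x^{d^i+1}+\lambda\alpha L(w)x.
\]
For odd $p$, the condition is therefore that $\alpha\in C$ and $w\in W$.

For $p=2$, the terms with $i\geq1$ give the same conditions on $\alpha$, with $\beta=\alpha^{d^h+1}$. The terms in $x^2$ and $x$ give
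\[
(\lambda a_0)^{1/2}(\alpha+\beta^{1/2})=\lambda\alpha L(w)\quad\text{for all }\lambda\in\FF_d.
\]
If $d=2$, this can be solved for $w$ for every $\alpha$. If $d>2$, both sides must vanish.
\end{proof}

If $d=2$, then $G=G_\infty$, because the hyperelliptic map has only one ramification point. If $d>2$, a theorem of Stichtenoth \cite{St}, \cite[Theorem 12.11]{HKT} says that $G=G_\infty$ with one exception: $h=1$, and a linear substitution in $x$ and $y$ over $k$ turns $X_R$ into the Hermitian curve $y^d+y=x^{d+1}$. In the exceptional case $|C|=d^2-1$. Hence $I=\{1\}$, since $I=\{0,1\}$ would give $C=\FF_d^*$.

\begin{lemma}\label{Lherm}
In the Hermitian case, if $G_\infty\varphi$ is not fully maximal, then it has the same type as $G\varphi$.
\end{lemma}

\begin{proof}
The normalized Frobenius $\gamma$ of the Hermitian curve over $K$ lies in $G_\infty\varphi$. That curve is maximal over $\FF_{d^2}$. If $4\nmid n$, then $\delta(\gamma)=1$, so both cosets are mixed. If $4\mid n$, then $\gamma=1$ and $G\varphi=G$. The curve is not hyperelliptic, so $-1\notin G$, and both cosets are fully minimal.
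\end{proof}

We will see that $G_\infty\varphi$ is not fully maximal when $d>2$ and $I=\{1\}$. So it suffices to prove the three theorems for the coset $G_\infty\varphi$.

\subsection{Proofs in characteristic $2$}

\begin{proof}[Proof of Theorem \ref{Ttwo}]
By Lemma \ref{Laut}, $G\varphi$ is the union over $\alpha\in C$ of the sets of lifts of $\alpha F$. The group $C$ has odd order and is normalized by $F$. So the orders of the maps $\alpha F$ all have the same $2$-adic valuation. A nonzero $w\in W$ is fixed by some $\alpha F$ exactly when $w^{q-1}\in C$.

By Theorem \ref{Tlifts}, it remains to show the following: if the set of lifts of $F$ is fully maximal, then so is the set of lifts of each $\alpha F$. In that case $|W^F|=2$, so a balanced lift of $F$ has trace $\pm\sqrt2$. This lift is the normalized Frobenius of a curve over $K$, so $r$ is odd.

If $\alpha\in C\cap K$, then $2^r\equiv1$ and $2^h\equiv-1$ modulo the order of $\alpha$. As $r$ and this order are odd, $\alpha=1$. Thus $\alpha\mapsto\alpha^{1-q}$ is a bijection of $C$. Since $\alpha F\alpha^{-1}=\alpha^{1-q}F$, every element of $CF$ is conjugate to $F$ under $C$.
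\end{proof}

\begin{proof}[Proof of Theorem \ref{Teven}]
Let $Y$ be the curve $z^2+z=xR(x)$. The eigenspaces of $Z$ on $H$ belong to the quotients $z^2+z=\lambda xR(x)$, for $\lambda\in\FF_d^*$. Each of these is $K$-isomorphic to $Y$, via $x\mapsto\lambda^{1/2}x$. Hence $\delta(X_R)=\delta(Y)$.

The curve $Y$ has the same space $W$ as $X_R$, and $P$ maps onto its extraspecial group. By \eqref{Ecrit}, $\delta(Y)=1$ exactly when $Y$ is maximal over $K_m$ or $K_{2m}$. If $P\varphi$ were fully maximal, then Theorem \ref{Tlifts}, applied to $Y$, would give $|W\cap K|=2$. This is impossible for an $\FF_d$-vector space.

It remains to show that $\delta(\varphi)=1$ whenever $(g\alpha\varphi)^j=-1$ for some $g\in P$, $\alpha\in C$, and $j$. In that case $(\alpha\varphi)^j=-g_0$ with $g_0\in P$. Choose $\mu\in\FF_d^*\subset C$ with $\mu\neq1$. Then $\mu$ commutes with $\alpha\varphi$, and so with $g_0$. But $\mu$ acts on $W$ by $\mu\neq1$ and on $Z$ by $\mu^2\neq1$, so $g_0=1$. Thus $\delta(\alpha\varphi)=1$. Since $|C|$ is odd, $\delta(\varphi)=1$ by Lemma \ref{Lodd}.
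\end{proof}

\begin{example}
Let $q=d=2$. For $y^2+y=x^{2^h+1}$ with $h$ odd, we have $W=\FF_{2^{2h}}$, $m=2h$, and $Q=1$ on $\FF_4^*$. So this curve is fully maximal.

For $y^2+y=x^9+x^5+x^3$, the group $C$ is trivial, and $F$ has minimal polynomial $(T+1)^4(T^2+T+1)$. So $m=12$ and $W_1=V=\FF_{16}$. The plane $V^\perp$ has an isometry of order $3$, so its Arf invariant is $1$. Hence $\Arf(W_1)=0$. Also $N_6=0$ on $V^\perp$. By \eqref{EW1}, condition \eqref{Estar} fails, and this genus $4$ curve is fully minimal.
\end{example}

\begin{corollary}\label{Cgenus2}
Every supersingular genus $2$ curve over a finite field of characteristic $2$ is mixed.
\end{corollary}

\begin{proof}
By \cite{GV2}, such a curve has an equation $y^2+y=f_5x^5+f_3x^3+f_1x+f_0$ over $K$. So it is a twist of some $X_R$ with $d=h=2$. We show that the set of lifts of $s=F$ is mixed. We may assume that $m$ is even.

If $c=0$, the form $B(w,(1+v)w')$ is alternating. Then $(1+v)W$ is totally singular of dimension at least $2$. This is impossible, since $\dim W=4$ and $\Arf(W)=1$. So $c\neq0$.

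If $4\mid m$, then $N_m\neq0$ forces $W=W_1$, and \eqref{Estar} holds by \eqref{EW1}. If $m\equiv2\bmod4$, then $Q$ is nonzero on $W^s$ by \eqref{EQN}, so the set is not fully minimal. If it were fully maximal, $V$ would be a plane with Arf invariant $1$, and $V^\perp$ a plane with Arf invariant $0$. The unique vector of $V^\perp$ with $Q=1$ would be fixed by $s$, a contradiction.
\end{proof}

\subsection{Proof in odd characteristic}

The next lemma follows from \cite[Corollary 4.2]{ITT1}, which builds on \cite{TT,Bouw}. We include a short proof along the lines of \cite{Bouw}.

\begin{lemma}\label{Lgauss}
Suppose that $d$ is odd and $W\subset K$. If $n$ is odd, then $\delta(X_R)=1$ if and only if $q\equiv3\bmod4$. If $n$ is even, then $\delta(X_R)=1$ if and only if $\chi(a_h)=(-1)^{(\sqrt q+1)/2}$.
\end{lemma}

\begin{proof}
Let $\mathfrak g=-q^{-1/2}\sum_{u\in K}\zeta_p^{\Tr_{K/\FF_p}(u^2)}$. Then $\mathfrak g^2=\chi(-1)$, and $\mathfrak g=(-1)^{(\sqrt q-1)/2}$ when $q$ is a square. Also $\chi$ is trivial on $\FF_d^*$ exactly when $n$ is even. So it suffices to show that, up to $p$-th roots of unity, the set of normalized Weil numbers is
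\[
\{\chi(\lambda a_h)\mathfrak g\mid\lambda\in\FF_d^*\}.
\]
By passing to the quotients $z^p-z=\lambda xR(x)$, we may assume that $d=p$.

One can take $\eta=b_w(w)/2$, so all of $P$ is defined over $K$. Hence $\varphi$ is a scalar on each irreducible constituent of $H$. Let $A\subset W$ be a maximal isotropic subspace. Since $P$ has exponent $p$, there is a subgroup $\tilde A\subset P$ mapping isomorphically onto $A$. It fixes exactly a line in each constituent. So $X_R/\tilde A$ has genus $(p-1)/2$ and the same set of normalized Weil numbers as $X_R$.

This quotient is an \'etale $Z$-cover over the affine line with coordinate $u=\prod_{w\in A}(x-w)$. It therefore has an equation $z^p-z=f(u)$, where $f\in K[u]$ is quadratic and $f(u(x))$ is Artin--Schreier equivalent to $xR(x)$. Let $\kappa$ be the leading coefficient of $f$. Comparing the coefficients of $x^{p^h+1}$ gives $a_h=2\kappa\prod_{0\neq w\in A}w$. Pairing $w$ with $-w$ shows that $\kappa\in a_h\FF_p^*(K^*)^2$. The claim follows by completing the square in $f$.
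\end{proof}

\begin{proof}[Proof of Theorem \ref{Todd}]
The group $G_\infty$ has a characteristic subgroup of odd order with complement $C_2$. By Lemma \ref{Lodd}, it suffices to find $\delta(\alpha\varphi)$ for $\alpha\in C_2$.

We first describe $C_2$. The order of $\alpha\in C_2$ divides $(d^h+1)(d-1)$ and is a power of $2$, so $\alpha\in\FF_{d^2}$. Thus $\alpha^{d^i+1}$ is $\alpha^2$ for even $i$ and $\alpha^{d+1}$ for odd $i$. If $I$ contains an even integer, it follows that $\alpha^2\in\FF_d$. If not, then $C_2$ is the full Sylow $2$-subgroup of $\FF_{d^2}^*$.

Fix $\alpha\in C_2$. Let $\beta=\beta(\alpha)$, and let $j$ be the order of $\alpha F$ on $W$. The odd part of $F$ centralizes the cyclic $2$-group $C_2$, so the $2$-part of $\alpha F$ is $\alpha\sigma$. The map $\alpha F$ multiplies the commutator form by $\beta$, so $\beta^j=1$. Since $-1$ centralizes $P$, we have $\delta(\alpha\varphi)=\delta((\alpha\varphi)^j)$.

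Choose $\xi\in k$ with $\xi^{q-1}=\alpha^{-1}$, and let $x'=x/\xi$. The Frobenius map of the twist is $(x',y)\mapsto(x'^q,\beta y^q)$. So $(\alpha\varphi)^j$ is the normalized Frobenius over $K_j$ of the curve
\[
y^d-y=\sum_ia_i'\,x'^{\,d^i+1},\qquad a_i'=a_i\xi^{d^i+1}.
\]
Its space $\xi^{-1}W$ lies in $K_j$, so Lemma \ref{Lgauss} applies. Note that $(a_h')^{q-1}=\beta^{-1}$. Let $\chi_j$ be the quadratic character of $K_j$. If $j$ is even, then
\[
\chi_j(a_h')=\beta^{-u},\quad\text{where } u=\frac{q^j-1}{2(q-1)}\ \text{ and }\ \ord_2(u)=\ord_2(j)+\ord_2(q+1)-2.
\]
If $j$ is odd, then $\beta=1$ and $\chi_j(a_h')=\chi(a_h)\alpha^{-(d^h+1)/2}$.

\emph{Suppose that $q\equiv3\bmod4$.} Then $n$ is odd and $\beta=\pm1$. If $j$ is even, then $u$ is even and $\chi_j(a_h')=1$. Lemma \ref{Lgauss} now shows that $\delta(\alpha\varphi)=1$ if and only if $4\nmid j$. Equivalently, $(\alpha\sigma)^2=\alpha^{d+1}\sigma^2=1$. If $I$ contains an even integer, then $\alpha^4=1$, so $\alpha^{d+1}=1$ for all $\alpha\in C_2$. Otherwise, $\alpha^{d+1}$ takes exactly the values $\pm1$. This settles cases (1) and (2).

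\emph{Suppose that $q\equiv1\bmod4$.} Let $2^b$ be the order of $\beta$. If $j$ is even, Lemma \ref{Lgauss} shows that $\delta(\alpha\varphi)=1$ exactly when $\beta^u=-1$, that is, when $b=\ord_2(j)$. If $j$ is odd, then $\delta(\alpha\varphi)=1$ requires $n$ to be even. So $\delta(\alpha\varphi)=1$ if and only if one of the following holds:
\begin{enumerate}
\item[(a$'$)] $b\geq1$ and $(\alpha\sigma)^{2^b}=1$;
\item[(b$'$)] $n$ is even, $\alpha\sigma=1$, and $\chi(a_h)\alpha^{-(d^h+1)/2}=(-1)^{(\sqrt q+1)/2}$.
\end{enumerate}
If $\alpha\in K$, then $\alpha$ commutes with $\sigma$. If not, then $d\equiv1\bmod4$, $\alpha^q=-\alpha$, and $b=\ord_2(d-1)\geq2$. In both cases $(\alpha\sigma)^{2^b}=\alpha^{2^b}\sigma^{2^b}$. Replacing $\alpha$ by $\alpha^{-1}$ gives conditions (a) and (b).

Finally, $b=0$ for $\alpha=\pm1$, and (b$'$) cannot hold for both of these values. So the coset is not fully maximal.
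\end{proof}

\begin{remark}\label{Rh0}
When $h=0$, the genus is positive only for odd $d$. For $d=3$, the curve is elliptic. It is fully maximal if $n$ is odd, by \cite[Lemma 6.1]{KP}, and mixed if $n$ is even, by the argument below. For $d\geq5$, the curve $y^d-y=a_0x^2$ is always mixed.

To see this, note that the normalized Weil numbers are $\chi(\lambda a_0)\mathfrak g$, and that $x\mapsto-x$ acts as $-1$ on $H$. If $n$ is even, then $\varphi=\pm1$, and $\pm\varphi$ have opposite parities. If $n$ is odd and $q\equiv1\bmod4$, then $\delta(\varphi)=-1$ and $\varphi^2=1$. The automorphism $g(x,y)=(\sqrt{-1}\,x,-y)$ gives $(g\varphi)^2=-1$.

If $q\equiv3\bmod4$, then $\varphi^2=-1$. Let $g\in G$ lift an element of order $4$ in $\mathrm{PGL}_2(\FF_d)$, acting on the $y$-line. Then $(g\varphi)^2=\pm g^2$ lifts an involution in $\mathrm{PSL}_2(\FF_d)$. It is therefore conjugate to one of the involutions $(x,y)\mapsto(\pm x/y^{(d+1)/2},-1/y)$. These are different from $-1$, so $\delta(g\varphi)=-1$.
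\end{remark}

\section{Analysis in genus $3$: all supersingular curves for $p=2$}\label{Sgenus3}

Let $q=2^r$. No supersingular genus $3$ curve in characteristic $2$ is hyperelliptic \cite[Theorem 1.2]{SZ}. By \cite{NR1}, see also \cite[Section 3]{NR2}, the supersingular genus $3$ curves over $K$ are exactly the curves
\begin{equation}\label{Equartic}
X:\ y^4+ay^2+by=x^3+cx^2+f,\qquad a,c,f\in K,\quad b\in K^*.
\end{equation}
As in \cite{NR2}, call $X$ \emph{split}, \emph{quadratic}, or \emph{cubic} when $y^3+ay+b$ has $3$, $1$, or $0$ roots in $K$.

Let $\Lambda$ consist of the three elements $\lambda=(\theta/b)^2$, where $\theta^3+a\theta+b=0$. They are distinct and nonzero, and their sum is $0$. Write $K_\lambda=K(\lambda)$. Call $\lambda$ \emph{soluble} if the equation
\[
\lambda t^4+t=c
\]
has a solution $t_\lambda\in K_\lambda$. Let $\nu\in\{0,1,2,3\}$ be the number of soluble elements of $\Lambda$. When $r$ is even and $\nu=3$, let
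\[
\varepsilon=(-1)^{r/2+\tau},\qquad \tau=\sum_\lambda\Tr_{K_\lambda/\FF_2}(\lambda t_\lambda^3),
\]
where the sum has one term for each Galois orbit in $\Lambda$. By Lemma \ref{Lell}, $\varepsilon$ does not depend on the choices.

\begin{theorem}\label{Tgenus3}
Let $X/K$ be a supersingular genus $3$ curve, written as in \eqref{Equartic}. If $a=c=0$ and $r\equiv2\bmod4$, then $X/K$ is mixed. In every other case, its type is given by the following table, where max and min stand for fully maximal and fully minimal.
\begin{center}\upshape
\begin{tabular}{|l|l|c|c|c|c|}
\hline
$r$ & $X$ & $\nu=0$ & $\nu=1$ & $\nu=2$ & $\nu=3$\\ \hline
odd & split & max & min & min & max\\
odd & quadratic & max & min & min & mixed\\
odd & cubic & max & -- & -- & max\\ \hline
even & split & max & min & min & mixed if $\varepsilon=-1$, min if $\varepsilon=1$\\
even & quadratic & min & min & mixed & min\\
even & cubic & max & -- & -- & max if $\varepsilon=-1$, min if $\varepsilon=1$\\ \hline
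\end{tabular}
\end{center}
If $r$ is even, $\nu=3$, and $X$ is split or cubic, then $\Jac(X)$ is mixed. Otherwise $\Jac(X)$ and $X$ have the same type.
\end{theorem}

\begin{remark}
After scaling the variables, the curves in \cite[Theorem 8.1]{KP} are split or quadratic curves \eqref{Equartic} with $c=f=0$. For these, $\nu=3$ and $\tau=0$. So that theorem is contained in the last column of the table.
\end{remark}

\subsection{The elliptic quotients and their Weil numbers}

Let $S\simeq(\ZZ/2\ZZ)^2$ be the group generated by the translations $y\mapsto y+\theta$. The function $z=(\theta/b)\,y(y+\theta)$ identifies the quotient of $X$ by such a translation with the elliptic curve
\[
E_\lambda:\ z^2+z=\lambda(x^3+cx^2+f),
\]
defined over $K_\lambda$. The space $H$ is the sum of the three corresponding eigenspaces of $S$, and $\varphi$ permutes them as Frobenius permutes $\Lambda$. So an orbit of length $j$ contributes all $j$-th roots of the normalized Weil numbers of $E_\lambda/K_\lambda$.

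Let $U_\lambda=\{u\in K_\lambda\mid u^4=\lambda u\}$, and write $\Tr$ for the trace to $\FF_2$. For the trace form on $K_\lambda$, the adjoint of $t\mapsto\lambda t^4+t$ is $u\mapsto(\lambda u)^{1/4}+u$. Hence
\begin{equation}\label{Esol}
\lambda\text{ is soluble}\iff\Tr(cu)=0\ \text{ for all }u\in U_\lambda.
\end{equation}
The next lemma can also be read from the tables in \cite[Section 1]{NR2}.

\begin{lemma}\label{Lell}
Let $|K_\lambda|=2^i$, and let $e$ be the valuation of the normalized Weil numbers of $E_\lambda/K_\lambda$.
\begin{enumerate}
\item If $i$ is odd, then $e=2$ when $\lambda$ is soluble, and $e=3$ otherwise.
\item If $i$ is even and $\lambda$ is not soluble, then Frobenius has trace $0$, so $e=2$.
\item If $i$ is even and $\lambda$ is soluble, then the $2$-part of the normalized Frobenius is the scalar $\varepsilon_\lambda=(-1)^{i/2+\Tr(\lambda t_\lambda^3+\lambda f)}$.
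\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\lambda t^4+t=c$ with $t\in K_\lambda$. The substitution $x\mapsto x+t$ turns $\lambda(x^3+cx^2+f)$ into
\[
\lambda x^3+(\lambda t^2x)^2+\lambda t^2x+(\lambda t^3)^2+\lambda f.
\]
So $E_\lambda$ is $K_\lambda$-isomorphic to $z^2+z=\lambda x^3+\lambda t^3+\lambda f$. Now $\lambda$ is a cube in the cubic extension of $K_\lambda$, and $z^2+z=x^3$ has normalized Weil numbers $\pm\sqrt{-1}$ over $\FF_2$. So the cubes of the normalized Weil numbers of $E_\lambda$ are $(-1)^{\Tr(\lambda t^3+\lambda f)}(\pm\sqrt{-1})^{3i}$. This settles the soluble cases.

Suppose that $\lambda$ is not soluble. Consider the quadratic form $\Tr(\lambda x^3+\lambda cx^2)$ on $K_\lambda$. The nonzero elements of its bilinear radical are the $1/u$ with $0\neq u\in U_\lambda$, and its value at $1/u$ is $\Tr(1+cu)$. If $i$ is even, the form is nonzero on the radical by \eqref{Esol}. So Frobenius has trace $0$. If $i$ is odd, the radical has order $2$ and the form vanishes on it. So the normalized trace is $\pm\sqrt2$, and $e=3$.
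\end{proof}

\subsection{The automorphisms and twists of $X$}

\begin{lemma}\label{Laut3}
If $c\neq0$, then $G=S$. If $c=0$ and $a\neq0$, then $G\simeq S\times\ZZ/3\ZZ$. If $a=c=0$, then $|G|=36$. In all cases, the twists belonging to $S\varphi$ are the curves \eqref{Equartic} with the same $a,b,c$ and arbitrary $f\in K$.
\end{lemma}

\begin{proof}
The line at infinity is the only bitangent of $X$ \cite[Section 3]{NR2}, so $G$ fixes the point at infinity. There $y$ and $x$ have pole orders $3$ and $4$. So an automorphism has the form
\[
(x,y)\mapsto(t^4x+\eta_1y+\eta_2,\ t^3y+\eta).
\]
After substituting into \eqref{Equartic}, the coefficients of $x^2y$ and $x$ give $\eta_1=\eta_2=0$. The remaining conditions are
\[
t^9=1,\qquad at^3=a,\qquad ct=c,\qquad \eta^4+a\eta^2+b\eta=(1+t^3)f.
\]
This determines $G$.

The substitution $y\mapsto y+\eta$ changes $f$ by $\eta^4+a\eta^2+b\eta$. This element lies in $K$ exactly when $\eta^q+\eta$ is a root of $y^4+ay^2+by$, and the cocycle of the twist is translation by that root. Every root, and every element of $K$, arises in this way.
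\end{proof}

\subsection{Proof of Theorem \ref{Tgenus3}}

\begin{proof}
We first show that the table gives the type of $S\varphi$. By Lemma \ref{Laut3}, we fix $a,b,c$ and vary $f$. For each $f$, we use Lemma \ref{Lell} to test whether all valuations are equal and positive.

\emph{Split curves.} If $r$ is odd, each $E_\lambda$ has valuation $2$ or $3$, independently of $f$. The three valuations agree exactly when $\nu\in\{0,3\}$.

If $r$ is even, the insoluble elements give valuation $2$ and the soluble ones give valuation at most $1$. This settles $\nu\leq2$. Let $\nu=3$. As $f$ varies, $(\Tr(\lambda f))_{\lambda\in\Lambda}$ runs over all triples with sum $0$. So $(\varepsilon_\lambda)$ runs over the four triples of signs with product $\varepsilon$. Only the triple $(-1,-1,-1)$ gives parity $1$.

\emph{Quadratic curves.} Let $\lambda_1\in K$ and $\lambda_2\notin K$. If $\lambda_2$ is not soluble, its orbit contributes valuation $3$. The parity is then $1$ exactly when $E_{\lambda_1}$ has valuation $3$, which means that $r$ is odd and $\nu=0$. This does not depend on $f$.

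Suppose that $\lambda_2$ is soluble. Then $\varepsilon_{\lambda_2}$ takes both values as $f$ varies, because $\Tr_{K_2/K}(\lambda_2f)=\lambda_1f$. The value $1$ contributes both valuations $0$ and $1$, and so gives parity $-1$. The value $-1$ contributes valuation $2$. Thus $S\varphi$ is mixed if $E_{\lambda_1}$ has valuation $2$, and is fully minimal otherwise. Valuation $2$ occurs when $r$ is odd and $\nu=3$, or when $r$ is even and $\nu=2$.

\emph{Cubic curves.} Taking cube roots does not change valuations, so $X/K$ has the parity of $E_\lambda/K_\lambda$. The valuation is at least $2$ unless $r$ is even and $\nu=3$. In that case $\varepsilon_\lambda=\varepsilon$ for all $f$, because $\Tr_{K_3/K}(\lambda f)=0$.

If $(a,c)\neq(0,0)$, then $G\varphi$ and $S\varphi$ have the same type, by Lemmas \ref{Lodd} and \ref{Laut3}.

Suppose that $a=c=0$. All such curves are geometrically isomorphic. By Lemma \ref{Laut3}, they are exactly the twists of $X$. Each has $\nu=3$, with $t_\lambda=0$. If $r$ is odd, they are all quadratic, so $X$ is mixed. If $r$ is even, they are split or cubic, with $\varepsilon=(-1)^{r/2}$, and the curve with $b=1$ is split. So $X$ is mixed if $r\equiv2\bmod4$ and fully minimal if $r\equiv0\bmod4$.

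By the Torelli theorem, the type of $\Jac(X)$ is that of $\pm G\varphi$; see \cite[Section 5.1]{KP}. Negation exchanges the valuations $0$ and $1$ and preserves the others. So $\delta(-\gamma)\neq\delta(\gamma)$ exactly when the $2$-part of $\gamma$ is $\pm1$. By the analysis above, $G\varphi$ contains such an element exactly when $r$ is even, $\nu=3$, and $X$ is split or cubic.
\end{proof}

\subsection{The frequency of each type}

\begin{theorem}\label{Tdensity}
Up to an error $O(q^{-1/2})$, the proportions of $(a,b,c)\in K\times K^*\times K$ for which $X/K$ is fully maximal, mixed, and fully minimal are
\[
\frac7{16},\ \frac3{16},\ \frac38\quad\text{if $r$ is odd},\qquad\qquad
\frac{27}{128},\ \frac{33}{256},\ \frac{169}{256}\quad\text{if $r$ is even}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal A=K[y]/(y^3+ay+b)$. This is the product of the fields $K_\lambda$ over the Galois orbits in $\Lambda$. View $\lambda$ as an element of $\mathcal A$, and let $U=\{u\in\mathcal A\mid u^4=\lambda u\}$. We use the fact that, in characteristic $2$,
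\begin{equation}\label{Ecubes}
u_1+u_2+u_3=0\ \Longrightarrow\ u_1^3+u_2^3+u_3^3=u_1u_2u_3.
\end{equation}

\emph{Step 1: independence.} We claim that $\Tr_{\mathcal A/K}$ is injective on $U$; compare \cite[Section 3]{NR2}. Let $u\in U$ be nonzero with trace $0$, and let $u_1,u_2,u_3$ be its images in $k$. At least two of them are nonzero. If exactly two are, then they are equal, and so two elements of $\Lambda$ are equal. If all three are, then \eqref{Ecubes} gives $u_1u_2u_3=\sum_{\lambda\in\Lambda}\lambda=0$. Both are impossible.

By \eqref{Esol}, for fixed $(a,b)$ and uniformly chosen $c$, the orbits are therefore soluble independently, with probabilities $1/|U_\lambda|$.

\emph{Step 2: the distribution of $\lambda$.} The characteristic polynomial of $\lambda$ is $T^3+a^2b^{-4}T+b^{-4}$. So, for a fixed \'etale cubic algebra $\mathcal A$, the pairs $(a,b)$ correspond to the $\Aut_K(\mathcal A)$-orbits of trace zero units which generate $\mathcal A$. All but $O(q)$ of the $q^2$ trace zero elements are of this kind. Thus the split, quadratic, and cubic cases have proportions $\frac16$, $\frac12$, and $\frac13$, up to $O(q^{-1})$.

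If $\rho$ is a nontrivial character of $\mathcal A^*$, then
\[
\sum_{\Tr_{\mathcal A/K}(\lambda)=0}\rho(\lambda)=\frac1q\sum_{t\in K^*}\sum_{\lambda\in\mathcal A^*}\rho(\lambda)(-1)^{\Tr(t\lambda)}.
\]
Each inner sum is a product of Gauss sums and has absolute value at most $q^{3/2}$. So $\lambda$ is equidistributed in $\mathcal A^*/(\mathcal A^*)^3$, with error $O(q^{-1/2})$.

If $|K_\lambda|$ is not a square, then $|U_\lambda|=2$. If it is a square, then $|U_\lambda|$ is $4$ when $\lambda$ is a cube and $1$ otherwise. Within each of the three cases, the orbits are thus asymptotically independent. An orbit is soluble with probability $\frac12$ if $|K_\lambda|$ is not a square, and with probability $\frac13\cdot\frac14+\frac23=\frac34$ if it is.

\emph{Step 3: the sign $\varepsilon$.} Let $r$ be even, fix $(a,b)$, and let
\[
D(c)=\sum_{x\in\mathcal A}(-1)^{\Tr(\lambda x^3+c\lambda x^2)}.
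\]
By Lemma \ref{Lell} and its proof, $D(c)=0$ if $\nu<3$, and $D(c)=(-1)^\tau D(0)$ if $\nu=3$. The form $\Tr(\lambda x^3)$ vanishes on its radical, so $|D(0)|\geq q^{3/2}$.

Summing over $c\in K$ restricts $x$ to the plane $\Tr_{\mathcal A/K}(\lambda^{1/2}x)=0$. This plane has basis $1,\lambda^{-1/4}$. For $s,t\in K$,
\[
\Tr_{\mathcal A/K}\big(\lambda(s+t\lambda^{-1/4})^3\big)=s^2t\,\Tr_{\mathcal A/K}(\lambda^{3/4}),
\]
and the last trace is nonzero by \eqref{Ecubes}. Hence $\sum_cD(c)=q^2$. So the sum of $(-1)^\tau$, over those $c$ with $\nu=3$, has absolute value at most $q^{1/2}$. The two values of $\varepsilon$ are therefore equally frequent, up to $O(q^{-1/2})$.

\emph{Step 4: the count.} The triples with $a=c=0$ are negligible. Theorem \ref{Tgenus3} now gives the following limiting proportions of fully maximal, mixed, and fully minimal curves.
\begin{center}
\renewcommand{\arraystretch}{1.4}
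\begin{tabular}{|l|c|c|c|}
\hline
 & split & quadratic & cubic\\ \hline
$r$ odd & $\frac14,\ 0,\ \frac34$ & $\frac18,\ \frac38,\ \frac12$ & $1,\ 0,\ 0$\\ \hline
$r$ even & $\frac1{64},\ \frac{27}{128},\ \frac{99}{128}$ & $0,\ \frac3{16},\ \frac{13}{16}$ & $\frac58,\ 0,\ \frac38$\\ \hline
\end{tabular}
\end{center}
Averaging the columns with weights $\frac16,\frac12,\frac13$ completes the proof.
\end{proof}

\end{document}
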